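# Airy Functions of Real Polynomials: the Exact Criterion and the Optimal Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real polynomial $p$ has the Airy property if the Fourier transform of $e^{ip}$ is a function of moderate growth with an entire extension. Fernandez and Varadarajan gave sufficient conditions on the leading form of $p$, with a growth estimate, and asked whether the property is generic. It is shown here that a form of degree at least three has the Airy property if and only if it has no non-zero real critical point, and that arbitrary terms of lower degree may then be added. In particular the property is generic. The best growth exponent for this class is determined in every degree and dimension, without logarithmic loss. The gradient of any polynomial with the Airy property is shown to be a proper map, and the converse of the restriction principle for compact Lie algebras is proved.

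## 1. Introduction

The classical Airy function is the Fourier transform of $e^{iy^3/3}$. Kontsevich [K] introduced its analogue on hermitian matrices. This led Fernandez and Varadarajan [FV] to study
$$A_p(x)=\int_{\mathbf R^n}e^{ip(y)-ix\cdot y}\,dy$$
for a real polynomial $p$ of degree $m\ge3$, with leading form $p_m$. Their Theorem 3.2.1 says that $A_p$ is entire, with derivatives of order $r$ that are $O(|x|^{(r+n)/(m-1)})$, in two cases. For odd $m$, some directional derivative of $p_m$ must be positive definite. For even $m$, the form $p_m$ must be elliptic, even in each variable, and non-decreasing in each variable on the positive orthant. They left open whether this *Airy property* is generic, and whether $y_1^2y_2^2$ has it.

The function $A_p$ is also the kernel of a dispersive equation, and decay estimates for it are known in special situations. Kim, Arnold and Yao [KAY] treat elliptic leading forms with non-degenerate Hessian. Zheng, Yao and Fan [ZYF] treat elliptic forms with a convex level set. Ben-Artzi, Koch and Saut [BKS] treat cubics in two variables. For arbitrary $p$, the distribution $A_p$ is smooth on a dense Zariski open set; see Aizenbud and Drinfeld [AD].

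We assume no ellipticity, curvature or convexity. The exact condition on the leading form turns out to be that $\nabla p_m$ does not vanish on $\mathbf R^n\setminus\{0\}$. Under this condition, the numerator $r+n$ in the exponent of [FV] can be lowered by
$$\beta(n,m)=\frac m2+\min\Big\{n-1,\ \frac m2,\ \frac{m}{\lfloor m/2\rfloor}\Big\},$$
and in general by no more. Sufficiency of the condition follows from a standard deformation along the gradient, and for $n\le2$ the estimate needs only stationary phase and van der Corput's lemma. The main work lies in the necessity and in the exponent for $n\ge3$.

Section 2 fixes the notation, and Section 3 contains the main theorems and their proofs. In Section 4 we show that the restriction principle of [FV] is an equivalence. Section 5 gives the examples that prove optimality. The Appendix states the results that we quote from real and complex geometry. We do not classify the inhomogeneous polynomials with singular leading form that have the Airy property. For these we prove a necessary condition, and show by an example that it is not sufficient.

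## 2. Definitions and notation

We write $\widehat f(x)=\int f(y)e^{-ix\cdot y}dy$, and $A_p$ for the Fourier transform of the tempered distribution $e^{ip}$. A smooth function is of *moderate growth* if each of its derivatives, including the function itself, is bounded by a polynomial.

**Definition** ([FV]). *A real polynomial $p$ on $\mathbf R^n$ has the Airy property if $A_p$ is a function of moderate growth that extends to an entire function on $\mathbf C^n$.*

A *form* is a homogeneous polynomial. A real form is *nonsingular* if it has no **real** critical point other than the origin. For $d\ge0$ and $m\ge3$ put
$$k=\lfloor m/2\rfloor,\qquad \gamma(d,m)=\min\{d/m,\ 1/2,\ 1/k\}.$$
Then $m\gamma(d,m)<3$ and $\beta(n,m)=m\big(\tfrac12+\gamma(n-1,m)\big)$.

Lebesgue measure is denoted by $|E|$. A *unit* is a non-vanishing analytic function. A quantity is $O(T^{-\infty})$ if it is $O(T^{-N})$ for every $N$ as $T\to\infty$. The labels (A1)–(A7) refer to the Appendix.

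## 3. Necessary and sufficient conditions, and the rate of growth

### 3.1. The main theorems

**Theorem 3.1.1.** *For a real form $p_m$ of degree $m\ge3$ on $\mathbf R^n$, the following are equivalent.*

1. *$p_m$ is nonsingular.*
2. *$p_m+q$ has the Airy property for every real polynomial $q$ of degree less than $m$.*
3. *$p_m$ has the Airy property.*
4. *$A_{p_m}$ is smooth in a neighbourhood of the origin.*

*If these hold and $p=p_m+q$, then for every multi-index $\alpha$,*
$$\partial^\alpha A_p(x)=O\big(|x|^{(|\alpha|+n-\beta(n,m))/(m-1)}\big)\qquad(|x|\to\infty).\tag{1}$$
*For all $n\ge1$, $m\ge3$ and $r\ge0$, there are a nonsingular form $p$ and an $\alpha$ with $|\alpha|=r$ for which $O$ cannot be replaced by $o$.*

The necessity comes from a result that requires no homogeneity.

**Theorem 3.1.2.** *Let $p$ be any real polynomial. If $|y_j|\to\infty$ and $\nabla p(y_j)\to x_0$, then $x_0$ lies in the singular support of $A_p$. In particular, if $p$ has the Airy property, then $|\nabla p(y)|\to\infty$ as $|y|\to\infty$.*

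**Remark.** Both hypotheses of [FV, Theorem 3.2.1] imply that $p_m$ is nonsingular, the second by Euler's identity. The form $y_1^2y_2^2$ is singular, so it does not have the Airy property.

**Corollary 3.1.3.** *For $m\geq 3$, the Airy property holds on a dense open subset, of full measure, of the space of real polynomials of degree at most $m$.*

**Proof.** A form with non-zero discriminant is nonsingular. $\diamondsuit$

**Corollary 3.1.4.** *The function $A_p$ is bounded for all $p$ of degree $m$ on $\mathbf R^n$ with nonsingular leading form if and only if $n\le\lfloor m/2\rfloor+2$ or $n=m=5$. The same condition is necessary and sufficient for every nonsingular form $p$ of degree $m$ to satisfy $\|e^{itp(D)}\|_{L^1\to L^\infty}\le C_p|t|^{-n/m}$.*

**Proof.** The condition is equivalent to $n\le\beta(n,m)$. For a form, the operator norm equals $(2\pi)^{-n}|t|^{-n/m}\sup|A_p|$. $\diamondsuit$

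**Plan of the proof.**

*Step 1* (§3.2). We push $\mathbf R^n$ into $\mathbf C^n$ along $\nabla p_m$. This proves that 1 implies 2. The implications from 2 to 3 and from 3 to 4 are trivial.

*Step 2* (§3.3). We prove Theorem 3.1.2. Applied to a ray of critical points of $p_m$, it shows that 4 implies 1.

*Step 3* (§3.4). We estimate sublevel sets of polynomials that have no real singular point at infinity, uniformly under perturbation.

*Step 4* (§3.5). Stationary phase in the radial variable reduces (1) to Step 3. Optimality is shown in Section 5.

### 3.2. Proof of the Airy property when $p_m$ is nonsingular

Put $V(y)=|y|^{2-m}\nabla p_m(y)$. Then $|V|\le C|y|$ and $V\cdot\nabla p_m\ge c|y|^m$ with $c>0$. For $|y|\ge1$ and $0\le s\le1$, Taylor's formula gives
$$\operatorname{Im}p(y+isV(y))=s\,V(y)\cdot\nabla p(y)+O(s^3|y|^m).$$
For suitable $R,t_0,c>0$, this is at least $cs|y|^m$ when $|y|\ge R$ and $s\le t_0$.

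Choose a smooth $\vartheta:\mathbf R^n\to[0,1]$ equal to $0$ for $|y|\le R$ and to $1$ for $|y|\ge2R$. For $0\le t\le t_0$, let $D_t$ be the cycle $y\mapsto\zeta=y+it\vartheta(y)V(y)$. Its Jacobian is bounded, and on it
$$\operatorname{Im}p(\zeta)\ge ct\vartheta(y)|y|^m,\qquad|\operatorname{Im}\zeta|\le Ct\vartheta(y)|y|.\tag{2}$$
Hence $B(z)=\int_{D_{t_0}}e^{ip(\zeta)-iz\cdot\zeta}d\zeta$ is entire.

For $f\in C_c^\infty(\mathbf R^n)$, Fubini's theorem gives $\int Bf=\int_{D_{t_0}}e^{ip}\widehat f\,d\zeta$. By (2) and the Paley–Wiener estimate, $e^{ip}\widehat f$ decreases rapidly on $D_t$, uniformly for $0\le t\le t_0$. By Stokes' theorem we may therefore replace $D_{t_0}$ by $D_0=\mathbf R^n$. Thus $A_p=B$.

Now write
$$x=\rho^{m-1}\omega,\qquad\lambda=\rho^m,\qquad\Phi(u)=\rho^{-m}p(\rho u)-\omega\cdot u\qquad(\rho\ge1,\ |\omega|<2).$$
There is a $K$ such that $|\nabla\Phi(u)|\ge c|u|^{m-1}$ for $|u|\ge K$. Take $\chi\in C_c^\infty$ equal to $1$ for $|u|\le 2K$. Then, uniformly in $\omega$,
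$$\partial^\alpha A_p(x)=\rho^{n+|\alpha|}\int e^{i\lambda\Phi(u)}(-iu)^\alpha\chi(u)\,du+O(\rho^{-\infty}).\tag{3}$$
Indeed, substitute $y=\rho u$ and decompose $1-\chi$ dyadically. By integration by parts, the shell $|u|\asymp2^j$ contributes $O((2^j\rho)^{-N})$ for every $N$.

Since the integral in (3) is bounded, $A_p$ is of moderate growth. $\diamondsuit$

### 3.3. Proof of Theorem 3.1.2

The difficulty is to exclude cancellation near very degenerate critical points. For a fixed phase this is the subject of Palamodov's conjecture; see [J]. Here the phase varies, and we pass to a Laplace transform, which is a constructible function in the sense of (A1). For the use of such functions in oscillatory integrals, see also [CCMRS].

**Lemma 3.3.1.** *Let $F(T,t)$ be constructible, with $T$ large.*

(a) *Suppose $F$ is defined and smooth in $t\in\mathbf R$. There are finitely many subanalytic functions $\theta_j(T)$ and a constant $C$ such that, for every $N$,*
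$$|\partial_t^NF|\le C_N(T+|t|)^C\varrho^{-N}\quad\text{whenever }\ \varrho:=\min_j|t-\theta_j(T)|>1.$$

(b) *Suppose $F$ is defined for $t>0$, and let $\delta>0$ be a sufficiently small rational number. There is an integer $\kappa\ge1$ with the following property. When $X=t^{-1/\kappa}$ and $Y=(tT^{-\delta})^{1/\kappa}$ are small, $F$ is a polynomial in $\log T$, $\log t$ and $(XY)^{-1}$, whose coefficients are convergent power series in $X,Y$.*

**Proof.** Prepare, as in (A2), the subanalytic functions from which $F$ is built.

(a) On a band with centre $\theta$, the operator $(t-\theta)\partial_t$ multiplies each function $a(T)|t-\theta|^r$ by a constant. So its powers, applied to the units of (A2) and to their logarithms, give bounded functions. This proves the estimate on the bands. It extends to the walls by continuity.

(b) Take $\delta$ so small that each wall and each centre is either bounded or of modulus at least $T^{2\delta}$. The region where $X,Y$ are small then lies in one band.

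Call a function *monomial* if it is zero, or is $X^aY^b$ with $a,b\in\mathbf Z$ times a unit at $X=Y=0$. Since $T^{-\delta}=(XY)^\kappa$, the finitely many Puiseux series in $T$ that occur are monomial if $\kappa$ is sufficiently divisible. So are the powers of $|t-\theta|$ that occur: write $|t-\theta|$ as $t|1-\theta/t|$ or as $|\theta||1-t/\theta|$, according as $\theta$ is bounded or not.

A bounded non-zero monomial function has $a,b\ge0$, and so is analytic at $X=Y=0$. Hence the units of (A2) are units at that point, and all the prepared functions are monomial. The assertion follows. $\diamondsuit$

**Lemma 3.3.2.** *Let $P_T$ be a real polynomial on $\mathbf R^n$ whose coefficients are semialgebraic functions of $T$, with $P_T(0)=0$ and $\nabla P_T(0)=0$. Put*
$$\varphi_T(y)=|y|^2-iP_T(y),\qquad J_T(\tau)=\tau^{n+1}\int e^{-\tau\varphi_T(y)}dy\quad(\tau>0).$$
*Then there is an $r\ge0$ such that $J_T^{(r)}(1)$ is not $O(T^{-\infty})$.*

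**Proof.** For $\operatorname{Re}s>0$ let
$$S(T,s)=\int_0^\infty e^{-s\tau}J_T(\tau)\,d\tau=(n+1)!\int(s+\varphi_T(y))^{-n-2}dy.$$
This function is holomorphic in $s$, and constructible by (A1). It is integrable on vertical lines, as are its derivatives in $s$.

For fixed $T$, dominated convergence shows that $\tau^{n/2}\int e^{-\tau\varphi_T}$ tends to a non-zero gaussian integral as $\tau\to\infty$. Hence
$$|S(T,s)|\to\infty\qquad(s\to0+).\tag{4}$$
We assume that every $J_T^{(r)}(1)$ is $O(T^{-\infty})$, and contradict (4).

*Localization.* We start from
$$J_T(\tau)=\frac1{2\pi}\int e^{(1+it)\tau}S(T,1+it)\,dt.$$
Apply Lemma 3.3.1(a) to $S(T,1+it)$, and adjoin the centre $\theta_0=0$. From each class of centres with bounded differences keep only one, retaining $\theta_0$. The estimate of the lemma remains valid for large $\varrho$. If $\delta$ is small, the remaining centres are at least $T^\delta$ apart.

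Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and insert the cutoffs $\chi((t-\theta_j)/T^{\delta/4})$. On the rest of the line we have $\varrho\ge T^{\delta/4}$ and $T+|t|\le T^C\varrho$. Repeated integration by parts shows that this part of the integral, and each of its $\tau$-derivatives, is $O(T^{-\infty})$ near $\tau=1$. Thus, for every $r$,
$$\sum_je^{i\theta_j(T)}\big[(i\theta_j+\partial_\tau)^rK_j\big](T,1)=O(T^{-\infty}),\tag{5}$$
where
$$K_j(T,\tau)=\frac1{2\pi i}\int_{\operatorname{Re}s=1}e^{s\tau}S(T,i\theta_j+s)\,\chi(\operatorname{Im}s/T^{\delta/4})\,ds.$$

*Expansion.* Apply Lemma 3.3.1(b) to $S(T,i\theta_j+s)$ for $s>0$, and collect the powers of $T$:
$$S(T,i\theta_j+s)=\sum_{\nu,a}T^{-\nu}(\log T)^a\,S_{j\nu a}(s),\qquad S_{j\nu a}(s)=\sum_{\mu,b}c_{j\nu a\mu b}\,s^\mu(\log s)^b.\tag{6}$$
Here $a$ and $b$ are bounded. The index $\nu$ runs through an arithmetic progression increasing to $+\infty$. For each $\nu$, the index $\mu$ runs through one decreasing to $-\infty$.

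For some $M>2$ and all large $T$, the multiple series converges absolutely when $M/2\le|s|\le T^{\delta/2}$ and $|\arg s|\le\pi$. There the terms with $\nu\ge\nu_0\geq 0$ have sum $O(T^{C-\nu_0/2})$. By analytic continuation, (6) holds in the part of this region where $\operatorname{Re}s>0$.

Indent the path defining $K_j$ to the right along $|s|=M$, and insert (6). In each term, integration by parts lets us remove the cutoff and bend the ends of the path into the left half-plane, with an error $O(T^{-\infty})$. This gives asymptotic expansions
$$\partial_\tau^rK_j(T,1)\sim\sum_{\nu,a}T^{-\nu}(\log T)^aH_{j\nu a}^{(r)}(1).$$
By Hankel's formula for the bent path,
$$H_{j\nu a}(\tau)=\frac1{2\pi i}\int e^{s\tau}S_{j\nu a}(s)\,ds=\sum_{\mu,b}c_{j\nu a\mu b}\,\partial_\mu^b\Big(\frac{\tau^{-\mu-1}}{\Gamma(-\mu)}\Big).\tag{7}$$
The last series converges absolutely and is analytic for $\tau>0$.

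*Vanishing of the coefficients.* Each bracket in (5) now has an expansion in powers of $T$ and $\log T$. All these expansions are zero. Otherwise, dividing by the largest monomial present would give $\sum_jc_je^{i\theta_j(T)}\to0$ with some $c_j\ne0$. But the differences of the $\theta_j$ are unbounded Puiseux series, so the mean square of this sum over $[T,2T]$ tends to $\sum|c_j|^2$.

Taking $j=0$, we find that all derivatives of $H_{0\nu a}$ vanish at $1$. Hence $H_{0\nu a}=0$.

The function $\partial_\mu^b(\tau^{-\mu-1}/\Gamma(-\mu))$ is $\tau^{-\mu-1}$ times a polynomial in $\log\tau$. This polynomial has degree exactly $b$ unless $\mu\in\{0,1,2,\dots\}$. In that case it has degree $b-1$, and is zero for $b=0$. Letting $\tau\to0$ in (7), we see that $c_{0\nu a\mu b}=0$ unless $b=0$ and $\mu\in\{0,1,2,\dots\}$.

So for $j=0$ and fixed large $T$, the series (6) is a power series in $s$, convergent for $|s|<T^{\delta/2}$. It continues $S(T,s)$ holomorphically to $s=0$, contrary to (4). $\diamondsuit$

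**Completion of the proof of Theorem 3.1.2.** By curve selection there is a semialgebraic curve $y_T$ with $|y_T|=T$ and $x_T:=\nabla p(y_T)\to x_0$. Put
$$P_T(y)=p(y_T+T^{1/2}y)-p(y_T)-T^{1/2}x_T\cdot y.$$
For a Schwartz function $\phi$,
$$\int e^{iP_T}\phi\,dy=(2\pi)^{-n}e^{-ip(y_T)}\big\langle A_p(x),\ e^{ix\cdot y_T}\,\widehat\phi\big(T^{1/2}(x_T-x)\big)\big\rangle.$$

Suppose that $A_p$ is smooth near $x_0$. Write $A_p=A'+A''$, where $A'\in C_c^\infty$ and $A''$ vanishes near $x_0$. The contribution of $A'$ is $O(T^{-\infty})$, since each integration by parts gains $T^{-1/2}$. So is that of $A''$, since away from $x_0$ every Schwartz seminorm of the test function is $O(T^{-\infty})$.

Now $J_T^{(r)}(1)$ is a linear combination of these integrals with $\phi=y^\alpha e^{-|y|^2}$, and the coefficients grow at most polynomially in $T$. It is therefore $O(T^{-\infty})$ for every $r$, contrary to Lemma 3.3.2. $\diamondsuit$

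### 3.4. Stable estimates for sublevel sets

Let $f_0$ be real analytic near $v_0\in\mathbf R^d$. We call it *$\gamma$-stable at $v_0$* if the following holds. For every small complex ball $U$ about $v_0$, there are a real neighbourhood $B$ of $v_0$ and constants $\eta,C>0$ such that
$$|\{v\in B:|f(v)|\le\varepsilon\}|\le C\varepsilon^\gamma\qquad(\varepsilon>0)$$
for all $f$ holomorphic on $U$, real at real points, with $\sup_U|f-f_0|<\eta$.

Stability is preserved by multiplication by units and by affine changes of variable. It holds when the order of vanishing is at most $1/\gamma$. This follows from the one-variable inequality $|\{|f|\le\varepsilon\}|\le C_j\varepsilon^{1/j}$, valid on an interval where $|f^{(j)}|\ge1$.

A real polynomial $g$ on $\mathbf R^d$ of degree at most $m$ is *$m$-admissible* if $G(v,t)=t^mg(v/t)$ has no real critical point $(v,0)$ with $v\ne0$. This condition is invariant under translations. It holds if $g$ has a nonsingular leading form of degree $m$.

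**Proposition 3.4.1.** *For $d\ge1$ and $m\ge3$, an $m$-admissible polynomial is $\gamma(d,m)$-stable at every point of $\mathbf R^d$.*

We need three lemmas. Write $c_{v_0}(f)$ for the complex log canonical threshold, that is, the supremum of the $c$ for which $|f|^{-2c}$ is integrable near $v_0$ in $\mathbf C^d$.

**Lemma 3.4.2.** *If $c_{v_0}(f_0)>\gamma$, then $f_0$ is $\gamma$-stable at $v_0$.*

**Proof.** Fix $c$ with $\gamma<c<c_{v_0}(f_0)$. By (A3) there is a ball $U'\Subset U$ about $v_0$ such that, for all $f$ close to $f_0$,
$$\operatorname{vol}\{z\in U':|f(z)|\le\varepsilon\}\le C\varepsilon^{2c}.\tag{8}$$
Let $B\Subset U'$ be a real cube about $v_0$, and let $E=\{v\in B:|f|\le\varepsilon\}$. We may assume that $\varepsilon$ is small and $|E|>0$. Fix an integer $r\ge2$ and put $h=\varepsilon^{1/r}$. Constants may depend on $r$.

Some cube $B'\subset B$ of side at most $h$ satisfies $|E\cap B'|\ge C^{-1}h^d|E|$. On $B'$, the function $f$ is within $C\varepsilon$ of a polynomial of degree less than $r$. Hence $E\cap B'$ lies in a semialgebraic set $E^*\subset B'$ of bounded complexity on which $|f|\le C\varepsilon$. By (A4) there are a map $\psi:(0,1)^d\to E^*$, with bounded derivatives up to order $r$, and a point $w_0$ such that
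$$|\det\psi'(w_0)|\ge C^{-1}h^d|E|.$$

Let $\Theta$ be the Taylor polynomial of $\psi$ of degree $r-1$ at $w_0$. On a real cube of side $h$ with vertex $w_0$ we have $|\Theta-\psi|\le C\varepsilon$, and so $|f\circ\Theta|\le C\varepsilon$.

The function $f\circ\Theta$ is holomorphic and bounded on a complex ball of fixed radius about $w_0$. On the polydisc $\Delta$ of radius $h$ about $w_0$, it is therefore within $C\varepsilon$ of a polynomial of degree less than $r$. By equivalence of norms on such polynomials, $|f\circ\Theta|\le C\varepsilon$ on all of $\Delta$.

By Bézout's theorem, the generic fibre of $\Theta$ has at most $r^d$ points. The mean value inequality and (8) give
$$\pi^dh^{2d}|\det\psi'(w_0)|^2\le\int_\Delta|\det\Theta'|^2\le r^d\operatorname{vol}\Theta(\Delta)\le C\varepsilon^{2c}.$$
Thus $|E|\le C\varepsilon^{c-2d/r}$, and it suffices to take $r$ large. $\diamondsuit$

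**Lemma 3.4.3.** *Let $d\ge2$ and $\gamma=\gamma(d,m)$. Let $g$ be $m$-admissible, with a real zero $v_0$ of order less than $m$ at which $c_{v_0}(g)\le\gamma$. Then $k\ge2$, $\gamma=1/k$, and*
$$g=Q^kL,$$
*where $Q$ is a real quadratic polynomial with positive definite leading form, and $L$ is real of degree at most $m-2k$.*

**Proof.** Let $D$ be the divisor of $G$ in $\mathbf P^d(\mathbf C)$. Let $Z$ be the set of points where the threshold of $D$ is at most $\gamma$, and let $e$ be its codimension. The algebraic set $Z$ contains $v_0$ and is invariant under conjugation. Since $\gamma<1$, it consists of critical points of $G$. By admissibility it has no real point at infinity, and so *it contains no real line*.

Suppose $e=1$. Let $Q$ be a real reduced equation for the union of the components of $D$ of multiplicity at least $1/\gamma$. Then $\deg Q\le m\gamma<3$. Degree one is excluded because $Z$ contains no real line. So $\deg Q=2$, and $2\lceil1/\gamma\rceil\le m$. As $\gamma\le\min\{1/2,1/k\}$, this forces $\gamma=1/k$ and $k\ge2$. Hence $Q^k$ divides $G$. Since $Q$ has no real zero at infinity, it is definite there, and we may choose its sign.

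It remains to exclude $e\ge2$. If $d=2$, then $Z$ is finite and $\gamma\le2/m$. By (A5), $Z$ is a single point of multiplicity $m$, contrary to the hypothesis on $v_0$.

If $d\ge3$, restrict to a general linear subspace $\Lambda\cong\mathbf P^e$. By (A6), the multiplier ideal $\mathcal J$ of $\gamma D|_\Lambda$ defines a non-empty finite scheme supported on $Z\cap\Lambda$. Since $m\gamma<3$, (A6) also shows that
$$H^0(\Lambda,\mathcal O(2-e))\longrightarrow H^0(\Lambda,\mathcal O(2-e)\otimes\mathcal O/\mathcal J)$$
is onto. Hence $e=2$, and $Z\cap\Lambda$ is a single point. The part of $Z$ of top dimension thus has degree one, so it is a linear space of dimension $d-2\ge1$. Being invariant under conjugation, it contains a real line. This is a contradiction. $\diamondsuit$

The next lemma is a rescaling argument of the kind used by Duistermaat [D] and Karpushkin [Ka].

**Lemma 3.4.4.** *Let $g_0$ be a nonsingular form of degree $m$ on $\mathbf R^d$. Let $0<\gamma<1$ and $\gamma\le d/m$. Suppose that every real polynomial $g_0+q$ with $\deg q<m$ is $\gamma$-stable at its real zeros of order less than $m$. Then $g_0$ is $\gamma$-stable at $0$.*

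**Proof.** By homogeneity we may take $U$ to be the ball of radius $10$. Let $B$ be the closed real unit ball, and let $|f-g_0|<\eta$ on $U$. Choose $a\in B$ minimizing
$$\max_{|\alpha|<m}|\partial^\alpha f(a)|^{1/(m-|\alpha|)},$$
and call the minimum $\sigma$. Comparison with the origin gives $\sigma\le C\eta^{1/m}$. The derivatives of $g_0$ of order $m-1$ are linear forms with no common real zero except $0$. Hence $|a|\le C(\sigma+\eta)$.

For $0<s\le1$ write
$$f_s(w)=s^{-m}f(a+sw)=g_0(w)+q_s(w)+e_s(w),$$
where $q_s$ is the Taylor polynomial of $f_s$ of degree $m-1$ at $0$. Then
$$|\partial^\alpha q_s(0)|\le(\sigma/s)^{m-|\alpha|},\qquad|e_s(w)|\le C\eta|w|^m\quad(w\in\mathbf C^d,\ |sw|\le8).$$

The form $g_0$ has no critical point on the real shell $1\le|w|\le2$. So we can fix a large $K$ such that, for small $\eta$ and $s\ge K\sigma$,
$$|\{s\le|v-a|\le2s:\ |f(v)|\le\varepsilon\}|\le Cs^d\min\{1,\varepsilon s^{-m}\}.$$
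Since $s^d\le s^{m\gamma}$ and $0<\gamma<1$, the sum over dyadic $s$ is $O(\varepsilon^\gamma)$.

It remains to treat the ball $|v-a|\le2K\sigma$ when $\sigma>0$. For small $\eta$ it lies in $B$. By minimality, $\max_{|\alpha|<m}|\partial^\alpha f_\sigma(w)|\ge1$ for real $|w|\le2K$. So for small $\eta$, the polynomial $g_0+q_\sigma$ belongs to the compact set $\mathcal K$ of polynomials $g_0+q$, with $\deg q<m$, defined by
$$\max_{|\alpha|<m}|\partial^\alpha q(0)|\le1,\qquad\max_{|\alpha|<m}|\partial^\alpha(g_0+q)(w)|\ge\tfrac12\quad(w\in\mathbf R^d,\ |w|\le2K).$$

By hypothesis, each member of $\mathcal K$ is $\gamma$-stable at each point of this ball. By compactness, a uniform sublevel estimate holds there for all functions sufficiently close to $\mathcal K$ on the complex ball of radius $3K$. For small $\eta$ this includes $f_\sigma$. The remaining measure is therefore at most $C\sigma^d(\varepsilon\sigma^{-m})^\gamma\le C\varepsilon^\gamma$. $\diamondsuit$

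**Proof of Proposition 3.4.1.** If $d=1$, the order of vanishing is at most $m=1/\gamma$, which suffices. For $d\ge2$ we use induction on $m$, for all $d$ at once.

First let $v_0$ be a zero of order less than $m$. By Lemmas 3.4.2 and 3.4.3, we may assume that $g=Q^kL$, with $k\ge2$, $\gamma=1/k$ and $Q(v_0)=0$. There are three cases.

(i) *$m=2k$.* Then $L$ is constant and $\nabla Q(v_0)\ne0$. The order of vanishing is $k=1/\gamma$, which suffices.

(ii) *$m=2k+1$ and $L(v_0)\ne0$.* The polynomial $Q^k$ is $2k$-admissible and $\gamma(d,2k)=1/k$. The inductive hypothesis applies.

(iii) *$m=2k+1$ and $L(v_0)=0$.* Here $d\ge3$, since $1/k\le d/m$. Also $\nabla Q(v_0)\ne0$. Choose affine coordinates $(s,w)\in\mathbf R\times\mathbf R^{d-1}$ centred at $v_0$, with $L=s$ and $\partial_sQ(0)\ne0$. Then $g$ is a unit times $s(s-\phi(w))^k$, where $\phi(w)$ is a unit times $Q(0,w)$.

By the Weierstrass preparation theorem on a fixed small polydisc, any $f$ near $g$ is $\prod_{j=0}^k(s-s_j(w))$ times a unit that is uniformly bounded below. The holomorphic function
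$$R(w)=\sum_{j<l}(s_j(w)-s_l(w))^2$$
is real at real points and uniformly close to $k\phi(w)^2$. Now $Q(0,w)^2$ is $4$-admissible in $d-1\ge2$ variables, so it is $\frac12$-stable by induction. Since $1/(2k)<1/2$, the integral $\int|R|^{-1/(2k)}dw$ over a small real neighbourhood of $0$ is bounded uniformly in $f$.

For any $s$, some root $s_j(w)$ is at distance at least $c|R(w)|^{1/2}$ from $s$. So if $|f(s,w)|\le\varepsilon$, the nearest root is within $C\varepsilon^{1/k}|R(w)|^{-1/(2k)}$ of $s$. Integrating in $w$ gives the bound $C\varepsilon^{1/k}$.

Finally let $v_0$ be a zero of order $m$. Then $g_0(v)=g(v_0+v)$ is a form, and it is nonsingular by admissibility. Every $g_0+q$ with $\deg q<m$ is $m$-admissible. By what we have just proved, Lemma 3.4.4 applies. $\diamondsuit$

### 3.5. Proof of the growth estimate

Put $d=n-1$ and $\gamma=\gamma(d,m)$. In view of (3), we must show that the integral there is $O(\lambda^{-1/2-\gamma})$, uniformly for $|\omega|=1$. As $\rho\to\infty$, the phase approaches $p_m(u)-\omega\cdot u$. By compactness and a partition of unity, it suffices to prove the following local statement.

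Fix $u_0\in\mathbf R^n$ and a unit vector $\omega_0$, and put $\Phi_0(u)=p_m(u)-\omega_0\cdot u$. If $a$ is smooth and supported sufficiently near $u_0$, then
$$\Big|\int e^{i\lambda\Phi}a\,du\Big|\le C\lambda^{-1/2-\gamma}\tag{9}$$
for all real polynomials $\Phi$ of degree at most $m$ sufficiently near $\Phi_0$.

This is clear unless $\nabla p_m(u_0)=\omega_0$, which we now assume. If $H$ is the Hessian of $p_m$ at $u_0$, Euler's identity gives
$$Hu_0=(m-1)\omega_0,\qquad\omega_0\cdot u_0=m\,p_m(u_0).$$

**The case $p_m(u_0)=0$.** Here $u_0\cdot Hu_0=0$ and $\omega_0\cdot Hu_0\ne0$. So $H$ is non-degenerate on the plane spanned by $u_0$ and $\omega_0$. Stationary phase with parameters [H, §7.7] in these two variables gives $O(\lambda^{-1})$. This suffices, since $\gamma\le1/2$.

**The case $p_m(u_0)\ne0$.** Rotate so that $\omega_0=e_n$, and use the coordinates $u=(tv,t)$ near $u_0=(t_0v_0,t_0)$. With $h(v)=p_m(v,1)$ we have $\Phi_0=t^mh(v)-t$ and $h(v_0)\neq0$. As a function of $t$, this has a non-degenerate critical point near $t_0$, with critical value
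$$\Psi_0(v)=-\frac{m-1}m\,t_0\Big(\frac{h(v)}{h(v_0)}\Big)^{-1/(m-1)}.$$

For $\Phi$ near $\Phi_0$, the corresponding critical value $\Psi(v)$ is holomorphic and close to $\Psi_0$ on a fixed complex ball about $v_0$. On a small real cube $B$ it is semialgebraic, with complexity bounded in terms of $n$ and $m$. Stationary phase in $t$ gives
$$\int e^{i\lambda\Phi}a\,du=\lambda^{-1/2}\int e^{i\lambda\Psi(v)}b(v)\,dv+O(\lambda^{-3/2}),$$
where $b$ is supported in $B$ and has uniformly bounded derivatives. If $n=1$ we are done.

Otherwise, write $b$ as an iterated integral of $\partial_1\cdots\partial_db$. This reduces the last integral to integrals of $e^{i\lambda\Psi}$ over boxes in $B$. By (A7), it is at most
$$C\sup_{\mu\in\mathbf R}|\{v\in B:|\Psi(v)-\mu|\le2\pi/\lambda\}|.\tag{10}$$

Now $\Psi_0-\Psi_0(v_0)$ is a unit times $g=h-h(v_0)$. The homogenization of $g$ is $p_m(v,t)-h(v_0)t^m$, which has the same gradient as $p_m$ on $t=0$. So $g$ is $m$-admissible. By Proposition 3.4.1, $\Psi_0-\Psi_0(v_0)$ is $\gamma$-stable at $v_0$.

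If $B$ is small, $\Phi$ is close to $\Phi_0$ and $\lambda$ is large, the set in (10) is empty unless $\mu$ is close to $\Psi_0(v_0)$. Stability, applied to $f=\Psi-\mu$, shows that (10) is $O(\lambda^{-\gamma})$. This proves (9), and hence (1). $\diamondsuit$

## 4. Equivalence with the Airy property on a Cartan subalgebra

Let $\mathfrak g$ be the Lie algebra of a connected compact Lie group, with an invariant scalar product. Let $\mathfrak h$ be a Cartan subalgebra, $W$ the Weyl group, and $\pi$ the product of the positive roots. A subscript $\mathfrak h$ denotes restriction.

**Theorem 4.1.** *A real invariant polynomial $p$ on $\mathfrak g$ has the Airy property if and only if $p_{\mathfrak h}$ has it.*

**Proof.** The "if" part is [FV, Theorem 4.9]. For the converse we use the formulae of Weyl and Harish-Chandra ([HC]; [FV, Appendix, Theorems 3 and 8]). For invariant $f$, integrable in the first formula and Schwartz in the second,
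$$\int_{\mathfrak g}f=c_1\int_{\mathfrak h}\pi^2f_{\mathfrak h},\qquad\pi\,(\widehat f\,)_{\mathfrak h}=c_2\,\widehat{\pi f_{\mathfrak h}},\qquad c_1c_2\ne0.$$

Suppose that $p$ has the Airy property. Applying these formulae to $\int A_pf=\int e^{ip}\widehat f$, we see that the two $W$-skew tempered distributions
$$\pi\,(A_p)_{\mathfrak h}\qquad\text{and}\qquad c_2\,\widehat{\pi e^{ip_{\mathfrak h}}}$$
agree on all functions $\pi f_{\mathfrak h}$ with $f$ an invariant Schwartz function. By Chevalley's theorem, these include every skew polynomial times the gaussian. Such functions are dense among the skew Schwartz functions, so the two distributions are equal. Thus the Fourier transform of $\pi e^{ip_{\mathfrak h}}$ is entire and of moderate growth.

Let $\partial(\pi)$ be the constant coefficient operator attached to $\pi$. The operator $e^{ip_{\mathfrak h}}\circ\partial(\pi)\circ e^{-ip_{\mathfrak h}}$ has polynomial coefficients. It sends $\pi e^{ip_{\mathfrak h}}$ to $(\partial(\pi)\pi)\,e^{ip_{\mathfrak h}}$, and $\partial(\pi)\pi$ is a non-zero constant. Taking Fourier transforms, we find that $A_{p_{\mathfrak h}}$ is obtained from $\pi(A_p)_{\mathfrak h}$ by a differential operator with polynomial coefficients. It is therefore entire and of moderate growth. $\diamondsuit$

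**Corollary 4.2.** *An invariant form of degree at least $3$ has the Airy property if and only if its restriction to $\mathfrak h$ is nonsingular. In particular, for $m\geq3$, the form $\operatorname{tr}X^m$ on the traceless hermitian $N\times N$ matrices has it if and only if $m$ is even or $N$ is odd.*

**Proof.** Combine Theorems 3.1.1 and 4.1. In the example, the critical points on $\mathfrak h$ are the real solutions of $\sum x_j=0$ and $x_1^{m-1}=\dots=x_N^{m-1}$. $\diamondsuit$

## 5. Explicit examples

We first prove the last assertion of Theorem 3.1.1. Write $y=(y',y_n)$ and $\gamma=\gamma(n-1,m)$.

**The case $n\le3$, $(n,m)\ne(3,3)$.** Here $n-\beta=1-m/2$. Take $p=\sum y_j^m$, so that $A_p(x)=\prod A_{y^m}(x_j)$. We have $A_{y^m}(0)\ne0$. By (3) and stationary phase, $\rho^{m/2-1-r}A_{y^m}^{(r)}(\rho^{m-1})$ is a non-zero trigonometric sum in $\lambda=\rho^m$, plus $o(1)$. So (1) is attained along a coordinate axis.

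In the remaining cases take
$$p(y)=y_n^{m-2k}\big(|y'|^2-y_n^2\big)^k+2y_n^m.$$
This form does not vanish where $y_n\ne0$, so its gradient does not vanish there. On $y_n=0$, its gradient is $(m|y'|^{m-2}y',0)$ for even $m$, and $(0,|y'|^{m-1})$ for odd $m$. Hence $p$ is nonsingular. It suffices to show that the integral in (3) is not $o(\lambda^{-1/2-\gamma})$.

**The case $m=3$, $n\ge3$.** Here $p=y_n|y|^2$ and $\gamma=1/2$. Take $x=\rho^2e_n+\rho^{-1}\xi$ with $\xi$ fixed, and $\partial^\alpha=\partial_1^r$. The integral in (3) has phase $u_n(|u|^2-1)$ and amplitude $(-iu_1)^re^{-i\xi\cdot u}\chi(u)$.

The critical set consists of two non-degenerate points and the transversally non-degenerate sphere $\Sigma=\{u_n=0,\ |u'|=1\}$. The integral is therefore
$$c\,\lambda^{-1}\int_\Sigma u_1^re^{-i\xi\cdot u}\,d\Sigma+o(\lambda^{-1}),\qquad c\ne0.$$
The coefficient is the Fourier transform of a non-zero measure, so it is non-zero for some $\xi$.

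**The case $m\ge4$, $n\ge4$.** Here $\gamma=1/k$. Take $x=\rho^{m-1}e_n$ and $\partial^\alpha=\partial_n^r$. In the coordinates $u=(tv,t)$,
$$\Phi=2t^m-t+t^m(|v|^2-1)^k.$$
The critical points are of three kinds.

- Those with $v=0$ are non-degenerate, and contribute $O(\lambda^{-n/2})$.
- For odd $m$ there is also the sphere $\Sigma$. It is transversally non-degenerate with critical value $0$, and contributes $c'\lambda^{-1}+O(\lambda^{-2})$.
- The others form the spheres $|v|=1$, $t=t_*$, where $t_*$ is a real root of $2mt^{m-1}=1$.

Near a sphere of the third kind put $s=|t|^{m/k}(|v|^2-1)$, so that $\Phi=2t^m-t\pm s^k$. The amplitude is a non-zero constant on the sphere, and $\int e^{\pm is^k}ds\ne0$. The contribution is therefore
$$(c_*+o(1))\,\lambda^{-1/2-1/k}\,e^{-i\lambda(m-1)t_*/m},\qquad c_*\ne0.$$
These frequencies are distinct and non-zero. Thus $\lambda^{1/2+1/k}$ times the integral is a non-zero trigonometric sum plus $o(1)$. This completes the proof of Theorem 3.1.1. $\diamondsuit$

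**A proper gradient is not sufficient.** Let $p=y_2(y_1^3+y_1)$. Then $|\nabla p(y)|\ge|y|$. Let $\eta$ be the inverse of the map $y\mapsto y^3+y$ on $\mathbf R$. Integrating first in $y_2$ gives
$$A_p(x)=2\pi\,\eta'(x_2)\,e^{-ix_1\eta(x_2)}.$$
If $A_p$ were entire, $\eta$ would be an entire solution of $\eta^3+\eta=z$. It would be $O(|z|^{1/3})$, hence constant, which is absurd. So this polynomial satisfies the necessary condition of Theorem 3.1.2 but does not have the Airy property.

## 6. Appendix. Results quoted from real and complex geometry

*Subanalytic* means globally subanalytic; semialgebraic functions are examples. A subanalytic function of one variable $T$ is, for large $T$, a convergent Puiseux series in $1/T$. A function is *constructible* if its real and imaginary parts are polynomials in subanalytic functions and logarithms of positive subanalytic functions. *Bounded complexity*, for a semialgebraic set or graph, means a bound on the number and degrees of the defining polynomials.

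**(A1) Integration** ([CLR]; [CM, Theorem 1.3]). If $f(x,y)$ is subanalytic and integrable in $y$ for every $x$, then $\int f(x,y)\,dy$ is constructible.

**(A2) Preparation** ([LR]; [CM, §2]). Let finitely many subanalytic functions of $(T,t)$ be given. For large $T$, the graphs of finitely many subanalytic functions of $T$ (*walls*) divide their domain into open *bands* with the following property. Each band has a subanalytic *centre* $\theta(T)$, whose graph misses it, and on the band each given function equals
$$a(T)|t-\theta|^r\;U\big(a_1(T)|t-\theta|^{r_1},\dots,a_N(T)|t-\theta|^{r_N}\big).$$
The exponents are rational, and $a,a_1,\dots,a_N$ are subanalytic. The arguments of $U$ are bounded, and $U$ is analytic and non-vanishing near the closure of their range.

**(A3) Semicontinuity** ([DK, Main Theorem 0.2]). If $0<c<c_{v_0}(f_0)$, then $\int|f|^{-2c}$ over some complex neighbourhood of $v_0$ remains bounded as the holomorphic function $f$ tends to $f_0$ uniformly on a given ball about $v_0$.

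**(A4) The Yomdin–Gromov lemma** (see [B]). A semialgebraic set $E$ in a unit cube of $\mathbf R^d$ is the union of the images of finitely many $C^r$ maps $(0,1)^j\to E$, with $j\le d$, whose derivatives of orders $1,\dots,r$ are bounded by $1$. The number of maps is bounded in terms of $d$, $r$ and the complexity of $E$.

**(A5) Thresholds of hypersurfaces** ([DEM, Theorem 0.2 and Corollary 3.6]). Let $c$ be the least log canonical threshold of an effective divisor of degree $m$ in $\mathbf P^d(\mathbf C)$. Let $e$ be the codimension of the set where it is attained. Then $c\ge e/m$. If equality holds, that set is a linear space and the divisor is a cone with it as vertex.

**(A6) Multiplier ideals** ([L, Theorem 9.4.8 and Example 9.5.9]). Let $D$ be an effective divisor of degree $m$ in $\mathbf P^e(\mathbf C)$, and let $\gamma>0$ be rational. The ideal $\mathcal J(\gamma D)$ vanishes exactly where the threshold of $D$ is at most $\gamma$. Its formation commutes with restriction to a general linear subspace. By Nadel's theorem, $H^1(\mathbf P^e,\mathcal O(j)\otimes\mathcal J(\gamma D))=0$ if $j+e+1>m\gamma$.

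**(A7) The stationary set estimate** ([BGZZ, Theorem 1.1]). If $F$ is a bounded real semialgebraic function on a box $B\subset\mathbf R^d$, then
$$\Big|\int_Be^{2\pi iF}\Big|\le C\sup_{\mu\in\mathbf R}|\{v\in B:\mu\le F(v)\le\mu+1\}|,$$
where $C$ depends only on $d$ and the complexity of $F$.
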